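\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz,hyperref}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TotVar}
\newcommand{\step}[2]{\par\smallskip\noindent{\sc Step #1:} \emph{#2.}}

\title[Schaeffer's theorem and systems: a short proof]
{A short proof that Schaeffer's regularity theorem fails for systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
{\sc Abstract.}
Caravenna and Spinolo found a strictly hyperbolic, genuinely nonlinear $3\times3$ system of
conservation laws for which an open set of Schwartz data produces infinitely many shocks in a
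compact set. We give a short proof of their theorem that needs neither front tracking nor
interaction estimates. The flux is designed so that, away from two converging shocks, the system
splits into Burgers equations. Their Hamilton--Jacobi potentials have only concave corners, and
such corners cannot cancel. This forces a shock to be reflected infinitely many times.

\medskip\noindent
{\sc Keywords:} conservation laws, generic regularity, shock reflection, Hopf--Lax formula.

\medskip\noindent
{\sc MSC:} 35L65, 35L67.
\end{quote}

\tableofcontents

\section{Introduction}
This note deals with the number of shocks in solutions of the Cauchy problem
\begin{equation}\label{e:cl}
 \partial_tU+\partial_x\big[G(U)\big]=0,\qquad U(0,\cdot)=U_0,
\end{equation}
where $U:[0,\infty[\times\R\to\R^N$ and the flux $G$ is smooth. \emph{Strict hyperbolicity} means
that $DG(U)$ has real eigenvalues $\lambda_1(U)<\dots<\lambda_N(U)$. \emph{Genuine nonlinearity} of
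the $i$-th field means that, for a suitable choice of the corresponding right eigenvector
$\vec r_i$,
\begin{equation}\label{e:gnl}
 \nabla\lambda_i(U)\cdot\vec r_i(U)\ge c_0>0\qquad\text{for all }U\in\R^N .
\end{equation}
As in~\cite{CS}, a \emph{shock} is a Lipschitz curve $x=\Gamma(t)$ along which $U$ is discontinuous.

For $N=1$ and $G$ uniformly convex, the entropy solution~\cite{Kru} has locally bounded variation
at positive times~\cite{Ole}. Schaeffer~\cite{Sch} showed that much more is typically true. If
$U_0$ avoids a first category subset of the Schwartz space $\mcS(\R)$, then the solution is smooth
off a locally finite family of shocks.

For strictly hyperbolic systems and data of small total variation, the Glimm scheme~\cite{Gli},
front tracking~\cite{Bre} and vanishing viscosity~\cite{BB} all select the same solution, called
\emph{admissible}. Some regularizing effects of convexity, such as $SBV$ regularity~\cite{BC}, carry
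over to genuinely nonlinear systems. Caravenna and Spinolo~\cite{CS} discovered that Schaeffer's
theorem does not. We give a new proof of their main theorem, in a slightly stronger form.

\begin{theorem}\label{T:main}
There is a flux $G\in C^\infty(\R^3;\R^3)$ with the following properties.
\begin{enumerate}
\item The system is strictly hyperbolic on $\R^3$, and \eqref{e:gnl} holds for $i=1,2,3$.
\item For every $\delta>0$ there are a compact set $K\subset[0,\infty[\times\R$ and a nonempty open
set $\mathfrak B\subset\mcS(\R;\R^3)$ such that every $U_0\in\mathfrak B$ satisfies
$\TV U_0<\delta$, and the admissible solution of \eqref{e:cl} has infinitely many pairwise disjoint
shocks in $K$.
\end{enumerate}
\end{theorem}

We add three comments on the statement.
\begin{itemize}
\item By Baire's theorem $\mathfrak B$ is not of the first category, so Schaeffer's theorem fails
for $G$.
\item The shocks that we find are all present at one time $T$. Hence no finite family of curves
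$x=\Gamma(t)$ covers the discontinuities of $U$ in $K$.
\item One flux serves for all $\delta$, whereas in~\cite{CS} the flux is tuned to the size of the
data. On the other hand, the flux in~\cite{CS} is a polynomial and ours is not. We make no claim
about that particular system.
\end{itemize}

The underlying wave pattern comes from Jenssen~\cite{Jen} and Baiti and Jenssen~\cite{BJ}: two
2-shocks converge, and 1- and 3-shocks bounce between them. From~\cite{BJ} we also take the shape of
the flux. One component $v$ solves a scalar law, and for frozen $v$ the other two decouple in linear
coordinates that depend on $v$. The idea of using this pattern against Schaeffer's theorem is due to
Caravenna and Spinolo; see also~\cite{Car}. Their main concern is that a small rarefaction might
erase the ever weaker reflected shocks. They therefore prepare data whose front-tracking
approximations contain no rarefactions, bound the strength of each generation of fronts with the
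help of the interaction estimates in~\cite{CS2}, and pass to the limit by means of~\cite{BL}.

Two changes remove the need for all of this.
\begin{itemize}
\item We take the decoupling coordinates to be \emph{constant} for $v$ near each of the three values
separated by the 2-shocks. Off these shocks the system then consists of exact Burgers equations, for
all data in an open set.
\item We work with the potentials (primitives) of these equations. Along a 2-shock, the potential of
the reflected wave is a \emph{positive} combination of the potentials of the two incoming waves. A
shock is a concave corner of a potential, and potentials have no convex corners. So each incoming
shock is reflected as a shock, however weak it is and whatever other waves are present. No strength
has to be estimated.
\end{itemize}
The scalar tools are classical. Lemma~\ref{l:char} collects standard properties of minimizing
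segments. Lemma~\ref{l:prop} is a form of the persistence of shocks~\cite{Daf77}, known for
Hamilton--Jacobi equations as propagation of singularities~\cite{CaSi,CMS}. Lemma~\ref{l:refl}
adapts the familiar fact that a sum of semiconcave functions is differentiable only where each
summand is~\cite{CaSi}. No result of \cite{BJ,Car,CS,CS2} is used.

In \S~\ref{s:over} we state the results that we quote. The lemmas on potentials are in
\S~\ref{s:pot}, the flux and the data are defined in \S~\ref{s:con}, and Theorem~\ref{T:main} is
proved in \S~\ref{s:proof}.

\section{Overview of previous results}\label{s:over}
We need one theorem on systems (\S~\ref{ss:vv}) and four facts on the Burgers equation
(\S~\ref{ss:burgers}).

\subsection{The vanishing viscosity approximation}\label{ss:vv}
\begin{theorem}[Bianchini and Bressan {\cite[Theorem 1]{BB}}]\label{T:BB}
Let $G$ be smooth and strictly hyperbolic. There are $\delta_0,C_0>0$ such that, if
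$U_0\in\mcS(\R;\R^N)$ and $\TV U_0<\delta_0$, then for every $\eps>0$ the problem
\[
 \partial_tU^\eps+\partial_x\big[G(U^\eps)\big]=\eps\,\partial^2_{xx}U^\eps,\qquad
 U^\eps(0,\cdot)=U_0
\]
has a global smooth solution, with $|U^\eps|\le\TV U^\eps(t,\cdot)\le C_0\TV U_0$. As $\eps\to0$,
$U^\eps$ converges in $L^1_\loc$ to the admissible solution $U$ of \eqref{e:cl}. This is a weak
solution, and $t\mapsto U(t,\cdot)$ is continuous in $L^1_\loc$.
\end{theorem}

\subsection{The Burgers equation}\label{ss:burgers}
Points of the plane are written $P=(t_P,x_P)$. The notation $[P,Q]$ for a segment presupposes
$t_P<t_Q$. The segment \emph{starts} at $P$ and \emph{ends} at $Q$, its \emph{duration} is
$t_Q-t_P$, and its \emph{slope} is $m=(x_Q-x_P)/(t_Q-t_P)$. For $c\in\R$ put
\[
 f_c(z):=cz+\tfrac12z^2,\qquad A_c(P,Q):=\tfrac12(m-c)^2\,(t_Q-t_P).
\]
Let $z$ be the entropy solution of
\begin{equation}\label{e:burgers}
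 \partial_tz+\partial_x\big[f_c(z)\big]=0
\end{equation}
on $\{t>s\}$, with a bounded datum at time $s$. Let $\varphi$ be a Lipschitz function with
$\partial_x\varphi=z$ and $\partial_t\varphi=-f_c(z)$.
\begin{itemize}
\item[(S1)] \emph{Hopf--Lax formula} (\cite{Hop,Lax}, \cite[\S~11.4]{Daf}). For $t_Q>s$,
\[
 \varphi(Q)=\min\big\{\varphi(P)+A_c(P,Q):\ t_P=s\big\}.
\]
The largest and the smallest slope of a minimizing segment $[P,Q]$ are
\begin{equation}\label{e:sigma}
 \sigma^-(Q):=c+z(t_Q,x_Q^-)\qquad\text{and}\qquad\sigma^+(Q):=c+z(t_Q,x_Q^+),
\end{equation}
respectively. Since limits of minimizers are minimizers, $\sigma^-$ is upper semicontinuous and
$\sigma^+$ is lower semicontinuous.
\item[(S2)] \emph{Local uniqueness} \cite{Kru}. Let two bounded functions, continuous in time with
values in $L^1_\loc$, be entropy solutions of \eqref{e:burgers} in a trapezoid
$\{s\le t\le s',\ |x-x_0|\le r-L(t-s)\}$, where $L$ bounds $|f_c'|$ on their ranges. If they agree
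on its base, they agree on the trapezoid.
\item[(S3)] \emph{Persistence of shocks} (\cite{Daf77}, \cite[\S~11.1]{Daf}). If $t_Q>s$ and
$\sigma^-(Q)>\sigma^+(Q)$, there is a Lipschitz curve $x=\Gamma(t)$, $t\ge t_Q$, issuing from $Q$,
at every point of which $\sigma^->\sigma^+$.
\item[(S4)] \emph{Viscous limit} \cite{Hop}. Let $c=0$, and let $z^\eps$ be the bounded solution of
$\partial_tz^\eps+\partial_x[f_0(z^\eps)]=\eps\partial^2_{xx}z^\eps$ with the same datum as $z$. If
$t>s$, all limit points of $z^\eps(t',x')$ as $(t',x',\eps)\to(t,x,0)$ lie in
$[z(t,x^+),z(t,x^-)]$.
\end{itemize}

\section{Preliminary results concerning potentials}\label{s:pot}
This section involves scalar equations only. After introducing characteristics (\S~\ref{ss:char}),
we show how shocks propagate (\S~\ref{ss:prop}) and how they are reflected (\S~\ref{ss:refl}).
Throughout, $c=4$ or $c=-4$.

\subsection{Potentials and characteristics}\label{ss:char}
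Let $\Omega\subset\,]0,\infty[\times\R$ be open. A Lipschitz function $\varphi$ on
$[0,\infty[\times\R$ is called a \emph{$c$-potential on $\Omega$} if, with $z:=\partial_x\varphi$,
\begin{itemize}
\item $|z|\le1$, and $t\mapsto z(t,\cdot)$ is continuous in $L^1_\loc(\R)$;
\item in $\Omega$ one has $\partial_t\varphi=-f_c(z)$ a.e., and $z$ is an entropy solution of
\eqref{e:burgers}.
\end{itemize}
Given $Q\in\Omega$, for all small $\tau>0$ the trapezoid
$\{|t-t_Q|\le\tau,\ |x-x_Q|\le15\tau-5(t-t_Q)\}$ lies in $\Omega$. By (S2), in this trapezoid $z$ is
the entropy solution with datum $z(s,\cdot)$ at time $s=t_Q-\tau$, and so $\varphi$ is the
corresponding function in (S1). Therefore \emph{(S1) and (S3) hold near $Q$, with $s=t_Q-\tau$}. In
particular, \eqref{e:sigma} defines on $\Omega$ an upper semicontinuous function $\sigma^-$ and a
lower semicontinuous function $\sigma^+$, and
\[
 c-1\le\sigma^+\le\sigma^-\le c+1 .
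\]
We call $Q\in\Omega$ a \emph{shock point} of $\varphi$ if $\sigma^+(Q)<\sigma^-(Q)$.

Next, we have
\begin{equation}\label{e:dom}
 \varphi(Q)-\varphi(P)\le A_c(P,Q)\qquad\text{whenever }\ ]P,Q[\,\subset\Omega .
\end{equation}
Indeed, by Jensen's inequality, fine mollifications $\tilde\varphi$ of $\varphi$ satisfy
$\partial_t\tilde\varphi+f_c(\partial_x\tilde\varphi)\le0$ on any given compact subset of $\Omega$.
Hence $\partial_t\tilde\varphi+m\,\partial_x\tilde\varphi\le\frac12(m-c)^2$ there. Integration gives
\eqref{e:dom} for compact subsegments of $]P,Q[$, and continuity gives it for $[P,Q]$.

We call $[P,Q]$ a \emph{characteristic} of $\varphi$ if $]P,Q[\,\subset\Omega$ and equality holds in
\eqref{e:dom}. The endpoints may lie on $\partial\Omega$. Because $A_c$ is additive along a segment,
every subsegment of a characteristic is a characteristic.

\begin{lemma}\label{l:char}
Let $\varphi$ be a $c$-potential on $\Omega$, and let $Q\in\Omega$.
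\begin{enumerate}
\item Some characteristic ends at $Q$. The largest and the smallest slope of such characteristics
are $\sigma^-(Q)$ and $\sigma^+(Q)$. In particular, all characteristics have slope in $[c-1,c+1]$.
\item If $[P,Q]$ and $[Q,S]$ are characteristics, they have the same slope. In particular, no
characteristic starts at a shock point.
\item If $]P,Q]\subset\Omega$ and a final piece of $[P,Q]$ is a characteristic, then so is $[P,Q]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $\tau$, the characteristics of duration $\tau$ ending at $Q$ are exactly the minimizing
segments in (S1) with $s=t_Q-\tau$. This gives (1).

For (2), shorten the two segments so that the triangle $PQS$ lies in $\Omega$. If the slopes differ,
strict convexity gives $\varphi(S)-\varphi(P)=A_c(P,Q)+A_c(Q,S)>A_c(P,S)$, against \eqref{e:dom}.

For (3), by continuity there is an earliest $X\in[P,Q]$ such that $[X,Q]$ is a characteristic. If
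$X\neq P$, then $X\in\Omega$. By (1) and (2), a characteristic of the same slope ends at $X$, so $X$
is not the earliest.
\end{proof}

\subsection{Propagation of shocks}\label{ss:prop}
\begin{lemma}\label{l:prop}
Let $\varphi$ be a $c$-potential on $\Omega$, and let $P\in\overline\Omega$. Let $Q(m)$ depend
continuously on $m\in[c-1,c+1]$, and assume that $[P,Q(m)]$ has slope $m$ and that
$]P,Q(m)]\subset\Omega$. If none of the segments $[P,Q(m)]$ is a characteristic, then one of the
points $Q(m)$ is a shock point.
\end{lemma}
\begin{proof}
The sets $\{m:\sigma^-(Q(m))\ge m\}$ and $\{m:\sigma^+(Q(m))\le m\}$ are closed and cover
$[c-1,c+1]$. The first contains $c-1$ and the second contains $c+1$. By connectedness they have a
common element $m$. If $Q(m)$ were not a shock point, we would have
$\sigma^-(Q(m))=\sigma^+(Q(m))=m$. Then $[P,Q(m)]$ would be a characteristic, by
Lemma~\ref{l:char}(1) and (3).
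\end{proof}

\subsection{Reflection of shocks}\label{ss:refl}
Let $x=\gamma(t)$ be a $C^1$ curve with $|\gamma'|<1$, and let $D\subset\,]0,\infty[\times\R$ be a
small open disc centered at a point $P$ of the curve. The curve cuts $D$ into
\[
 D^-:=D\cap\{c(x-\gamma(t))<0\}\qquad\text{and}\qquad D^+:=D\cap\{c(x-\gamma(t))>0\}.
\]
Along any segment whose slope satisfies $|m-c|<2$, the quantity $c(x-\gamma(t))$ increases with $t$.
Such segments can thus cross the curve only from $D^-$ to $D^+$.

\begin{lemma}\label{l:refl}
Let $\varphi$ be a $(-c)$-potential on $D$, let $\theta$ be a $c$-potential on $D^-$, and let $\psi$
be a $c$-potential on an open set containing $D^+$. Assume that $\psi=\theta+\kappa\varphi$ on the
curve, for some constant $\kappa>0$. If $P$ is a shock point of $\varphi$, then no characteristic of
$\psi$ starts at $P$.
\end{lemma}
\begin{proof}
Suppose that $[P,Q]$ is a characteristic of $\psi$. After shortening it, $]P,Q]\subset D^+$. Since
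$P$ is a shock point, $\varphi$ has two characteristics $[S_1,P],[S_2,P]\subset D$ with slopes
$m_1\ne m_2$.

There is also a characteristic $[S_0,P]$ of $\theta$, with $S_0\in D^-$ and slope in $[c-1,c+1]$. To
see this, take points of $D^-$ that tend to $P$. By Lemma~\ref{l:char}(1) and (3), each is the end of
a characteristic of $\theta$ of a fixed small duration. A subsequence of these segments converges,
and equality in \eqref{e:dom} passes to the limit.

Let $X=(t,\gamma(t))$ with $t$ close to $t_P$. Then $]S_0,X[\,\subset D^-$, $]X,Q[\,\subset D^+$, and
$]S_i,X[\,\subset D$ for $i=1,2$. Applying \eqref{e:dom} three times, we get
\[
 \psi(Q)-A_c(X,Q)\le\psi(X)=\theta(X)+\kappa\varphi(X)
 \le\theta(S_0)+A_c(S_0,X)+\kappa\big[\varphi(S_i)+A_{-c}(S_i,X)\big]
\]
for $i=1,2$, with equality at $t=t_P$. The two outer expressions are $C^1$ functions of $t$, so they
have the same derivative at $t_P$. It follows that
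\[
 \frac{d}{dt}A_{-c}\big(S_i,(t,\gamma(t))\big)\Big|_{t=t_P}=\gamma'(t_P)\,z_i-f_{-c}(z_i),
 \qquad z_i:=m_i+c,
\]
does not depend on $i$. Therefore
\[
 \gamma'(t_P)=\frac{f_{-c}(z_1)-f_{-c}(z_2)}{z_1-z_2}=\frac{m_1+m_2}{2}\in[-c-1,-c+1],
\]
which contradicts $|\gamma'|<1$.
\end{proof}

\section{Construction of the counter-example}\label{s:con}
We define the flux in \S~\ref{ss:flux}, and the sets $K$ and $\mathfrak B$ in \S~\ref{ss:data}.

\subsection{The system}\label{ss:flux}
Fix $h\in C^\infty(\R)$ with $h''>0$, $|h'|<1$, and $h(z)=z^2/2$ for $|z|\le1/2$. Put
\[
 f(z):=-4z+h(z),\qquad g(z):=4z+h(z),
\]
so that $f=f_{-4}$ and $g=f_4$ on $[-\frac12,\frac12]$. Fix a smooth $\chi:\R\to[0,1]$ that equals
$1$ on $[-\frac14,\frac14]$ and vanishes outside $]-\frac12,\frac12[$, and put
\[
 \alpha(v):=\sum_{n\ge1}e^{-10^n}\chi(10^nv-1),\qquad
 \beta(v):=\sum_{n\ge1}e^{-10^n}\chi(10^nv-3).
\]
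All derivatives of these series converge uniformly, so $\alpha$ and $\beta$ are smooth. The summands
have pairwise disjoint supports, so $\alpha\beta\equiv0$. Only one value of $n$ will matter for a
given $\delta$. We sum over $n$ in order to fix $G$ before choosing the size of the data.

For $U=(u,v,w)$ define
\begin{equation}\label{e:G}
 G(U):=\begin{pmatrix}f(p)+\alpha(v)g(q)\\ h(v)\\ g(q)+\beta(v)f(p)\end{pmatrix},
 \qquad p:=u-\alpha(v)w,\quad q:=w-\beta(v)u .
\end{equation}

\begin{lemma}\label{l:hyp}
The flux \eqref{e:G} has property (1) of Theorem~\ref{T:main}.
\end{lemma}
\begin{proof}
Let $M=\left(\begin{smallmatrix}1&\alpha\\ \beta&1\end{smallmatrix}\right)$. Since $\alpha\beta=0$,
we have $(p,q)^\top=M^{-1}(u,w)^\top$. The second row of $DG$ is $(0,h'(v),0)$. Hence the
$(u,w)$-plane is invariant under $DG$, which acts on it as
$M\operatorname{diag}(f'(p),g'(q))M^{-1}$. The eigenvalues are therefore
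\[
 \lambda_1=-4+h'(p)<-3,\qquad\lambda_2=h'(v)\in\,]-1,1[,\qquad\lambda_3=4+h'(q)>3 .
\]
As eigenvectors we take $\vec r_1=(1,0,\beta)$, $\vec r_3=(\alpha,0,1)$, and $\vec r_2$ with second
component $1$. For $i=1,2,3$, the product $\nabla\lambda_i\cdot\vec r_i$ equals $h''(p)$, $h''(v)$,
$h''(q)$, respectively. These numbers are positive. Dividing $\vec r_i$ by them gives the usual
normalization $\nabla\lambda_i\cdot\vec r_i\equiv1$.
\end{proof}

\subsection{The initial data}\label{ss:data}
Let $\delta>0$, and let $\delta_0,C_0$ be the constants of Theorem~\ref{T:BB} for the flux
\eqref{e:G}. Choose $\omega=10^{-n}$, with $n\ge3$, so small that $10\omega<\min\{\delta,\delta_0\}$
and $10\,C_0\omega\le1/4$. Put
\[
 \kappa:=e^{-1/\omega},\qquad T^*:=50/\omega,\qquad K:=[0,T^*]\times[-300,300].
\]
We use three intervals of positions $J_k$ and three intervals of values $I_k$:
\begin{align*}
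 J_\ell&:=\,]-\infty,-10-\omega^2], & J_m&:=[-10+\omega^2,10-\omega^2], &
 J_r&:=[10+\omega^2,\infty[,\\
 I_\ell&:=\,\big]\tfrac{11}4\omega,\tfrac{13}4\omega\big[, &
 I_m&:=\,\big]\tfrac74\omega,\tfrac94\omega\big[, &
 I_r&:=\,\big]\tfrac34\omega,\tfrac54\omega\big[ .
\end{align*}
Let also $I_1:=\,]\frac74\omega,\frac{13}4\omega[\,\supset I_\ell\cup I_m$ and
$I_3:=\,]\frac34\omega,\frac94\omega[\,\supset I_m\cup I_r$. By construction,
\begin{equation}\label{e:flat}
 \alpha=0\ \text{ on }I_1,\qquad\beta=0\ \text{ on }I_3,\qquad
 \beta=\kappa\ \text{ on }I_\ell,\qquad\alpha=\kappa\ \text{ on }I_r .
\end{equation}

We define $\mathfrak B$ as the set of $U_0=(u_0,v_0,w_0)\in\mcS(\R;\R^3)$ such that
\begin{itemize}
\item[(B1)] $\TV U_0<10\omega$;
\item[(B2)] $v_0$ maps $J_k\cap[-600,600]$ into $I_k$, for $k=\ell,m,r$;
\item[(B3)] $\inf\{v_0'(y):\ y\in J_\ell\cup J_m\cup J_r\}>-1/T^*$;
\item[(B4)] $u_0'(0)<-1$.
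\end{itemize}
Each condition is open in $\mcS(\R;\R^3)$. To see that $\mathfrak B$ is nonempty, take $w_0=0$, and
let $u_0$ be a narrow bump satisfying (B4) with $\TV u_0<\omega$. Let $v_0\in C_c^\infty(\R)$ be
nondecreasing on $]-\infty,-600]$ and nonincreasing on $[-600,\infty[$. Require it to equal
$3\omega$, $2\omega$, $\omega$ on the three intervals in (B2), and to satisfy $v_0'\ge-1/(2T^*)$ on
$[600,\infty[$. Then $\TV v_0=6\omega$, and (B1)--(B4) hold.

\section{Proof of the main result}\label{s:proof}
Fix $U_0\in\mathfrak B$. Let $U=(u,v,w)$ and $U^\eps=(u^\eps,v^\eps,w^\eps)$ be given by
Theorem~\ref{T:BB}. By (B1), $|U|\le1/4$, $|U^\eps|\le1/4$, and $|v_0|<5\omega$.

\subsection{Proof roadmap}
In \S~\ref{ss:two} we show that, from time $1$ on, $v$ has two $C^1$ shocks $a<b$, which meet at a
time $T$. In \S~\ref{ss:dec} we check that the system decouples on each side of them. In
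\S~\ref{ss:end} we alternate Lemmas~\ref{l:prop} and~\ref{l:refl} to produce shock points
$P_1,P_2,\dots$ on the two curves, and we follow the transmitted shocks up to time $T$. See
Figure~\ref{F:pattern}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[very thick] (-2.85,0.2)--(0,4)--(2.85,0.2);
\node[left] at (-1.95,1.5) {$a$}; \node[right] at (2.25,1.05) {$b$};
\draw[dotted] (-4,4)--(3,4) node[right] {$t=T$};
\draw (0,0) node[below] {$P_0$}--(-2.55,0.6) node[left] {$P_1$}
 --(1.725,1.7) node[right] {$P_2$}--(-1.1625,2.45) node[left] {$P_3$}
 --(0.7875,2.95) node[right] {$P_4$}--(-0.5325,3.29)--(0.36,3.52)
 --(-0.244,3.675)--(0.165,3.78)--(-0.11,3.85);
\draw[dashed] (-0.5325,3.29)--(-3.3,4) node[above] {$\xi_5$};
\draw[dashed] (-0.244,3.675)--(-1.51,4) node[above] {$\xi_7$};
\draw[dashed] (-0.11,3.85)--(-0.7,4) node[above] {$\xi_9$};
\end{tikzpicture}
\caption{The reflections, drawn schematically in a frame moving with speed $2\omega$.}
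\label{F:pattern}
\end{figure}

\subsection{The two 2-shocks}\label{ss:two}
Since $h(v^\eps)=(v^\eps)^2/2$, by (S4) the component $v$ is the entropy solution of
\eqref{e:burgers} with $c=0$ and datum $v_0$. For $k\in\{\ell,r,1,3\}$ put
\[
 \Omega_k:=\big\{(t,x):\ t>0,\ v(t,x^-)\in I_k,\ v(t,x^+)\in I_k\big\}.
\]
These sets are open, by the semicontinuity in (S1) and because $v(t,x^+)\le v(t,x^-)$.

\begin{lemma}\label{l:two}
There are $T\in\,]1,T^*[$ and $C^1$ functions $a,b:[1,T]\to[-260,260]$ with the following
properties.
\begin{enumerate}
\item $a(1)<-9$ and $b(1)>9$; $a<b$ on $[1,T[$ and $a(T)=b(T)$; $0<a',b'<1$.
\item A point $(t,x)\in[1,T]\times[-300,300]$ lies in $\Omega_\ell$ if $x<a(t)$, in $\Omega_1$ if
$x<b(t)$, in $\Omega_3$ if $x>a(t)$, and in $\Omega_r$ if $x>b(t)$.
\item $]0,1]\times[-9,9]\subset\Omega_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<t<T^*$ and $x\in\R$, consider the function
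\[
 F(y)=F(t,x;y):=\int_0^yv_0+\frac{(x-y)^2}{2t}.
\]
By (S1), each of $v(t,x^\pm)$ equals $(x-y)/t$ for some global minimizer $y$ of $F$. Every global
minimizer satisfies $F'(y)=0$, so
\begin{equation}\label{e:min}
 \frac{x-y}t=v_0(y),\qquad|x-y|\le5\omega t\le250 .
\end{equation}
Together with (B2), this proves (3).

\step{1}{for $t\ge1$, all global minimizers lie in $J_\ell\cup J_m\cup J_r$}
Let $y$ belong to one of the two gaps between these intervals, and let $d=\omega/4$. The difference
$v_0(y+s)-v_0(y-s)$ is always less than $10\omega$. By (B2), it is less than $-\omega/2$ for
$2\omega^2\le s\le d$. Since $\omega\le10^{-3}$,
\begin{align*}
 F(y+d)+F(y-d)-2F(y)&=\int_0^d\big[v_0(y+s)-v_0(y-s)\big]\,ds+\frac{d^2}t\\
 &\le20\omega^3-\frac\omega2\Big(\frac\omega4-2\omega^2\Big)+\frac{\omega^2}{16}
 =21\omega^3-\frac{\omega^2}{16}<0 .
\end{align*}
So $y$ is not a minimizer.

\step{2}{definition of $a$ and $b$}
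By (B3), $F$ is strictly convex on each $J_k$. Its minimum $V_k(t,x)$ over $J_k$ is therefore attained
at a single point $y_k(t,x)$, which depends continuously on $(t,x)$. Hence $V_k$ is $C^1$, with
\[
 \partial_xV_k=v_k:=\frac{x-y_k}t,\qquad\partial_tV_k=-\frac{v_k^2}2 .
\]
In particular, $\partial_x(V_\ell-V_m)=(y_m-y_\ell)/t\ge2\omega^2/t$. So $V_\ell-V_m$ increases with
$x$ and has exactly one zero $x=a(t)$. Likewise, $V_m-V_r$ increases with $x$ and has exactly one
zero $x=b(t)$. By the implicit function theorem, $a$ and $b$ are $C^1$, and
\[
 a'=\tfrac12(v_\ell+v_m)\big|_{x=a(t)},\qquad b'=\tfrac12(v_m+v_r)\big|_{x=b(t)} .
\]
At $t=1$, \eqref{e:min} shows that the global minimizers lie in $J_\ell$ for $x=-11$, in $J_m$ for
$x=\pm9$, and in $J_r$ for $x=11$. Thus $-11<a(1)<-9$ and $9<b(1)<11$.

\step{3}{the curves meet}
Let $1\le t<T^*$ be such that $a(t)\le b(t)$. By Step~1, $\min F=\min\{V_\ell,V_m,V_r\}$. At $x=a(t)$
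we have $V_\ell=V_m\le V_r$, so $y_\ell$ and $y_m$ are both global minimizers. Since $|y_m|\le10$,
\eqref{e:min} gives $|a(t)|\le260$ and $|y_\ell|\le510$. Then \eqref{e:min} and (B2) give
$v_\ell\in I_\ell$ and $v_m\in I_m$. The same argument applies at $x=b(t)$, and we obtain
$|b(t)|\le260$ and
\[
 \tfrac94\omega<a'(t)<\tfrac{11}4\omega,\qquad\tfrac54\omega<b'(t)<\tfrac74\omega .
\]
Hence $b-a$ has a first zero $T$ after time $1$, and $T<1+44/\omega<T^*$. This proves (1).

Finally, let $1\le t\le T$. The global minimizers lie in $J_\ell$ if $x<a(t)$, in $J_\ell\cup J_m$ if
$x<b(t)$, in $J_m\cup J_r$ if $x>a(t)$, and in $J_r$ if $x>b(t)$. If $|x|\le300$, they also lie in
$[-550,550]$. So (2) follows from \eqref{e:min} and (B2).
\end{proof}

\subsection{Decoupling}\label{ss:dec}
Since $U$ is a bounded weak solution, there are Lipschitz functions $\varphi,\psi$ on
$[0,\infty[\times\R$ with
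\[
 \partial_x\varphi=u,\quad\partial_t\varphi=-G_1(U),\qquad
 \partial_x\psi=w,\quad\partial_t\psi=-G_3(U).
\]
Their continuity across the curves $a$ and $b$ encodes the Rankine--Hugoniot conditions.

\begin{lemma}\label{l:dec}
The function $\varphi$ is a $(-4)$-potential on $\Omega_1$, and $\psi$ is a $4$-potential on
$\Omega_3$. Moreover, $\psi-\kappa\varphi$ is a $4$-potential on $\Omega_\ell$, and
$\varphi-\kappa\psi$ is a $(-4)$-potential on $\Omega_r$.
\end{lemma}
\begin{proof}
By \eqref{e:G} and \eqref{e:flat}, for $|U|\le1/4$ we have
\begin{align*}
 G_1&=f_{-4}(u)&&\text{if }v\in I_1,& G_3-\kappa G_1&=f_4(w-\kappa u)&&\text{if }v\in I_\ell,\\
 G_3&=f_4(w)&&\text{if }v\in I_3,& G_1-\kappa G_3&=f_{-4}(u-\kappa w)&&\text{if }v\in I_r .
\end{align*}
Only the entropy inequalities remain to be checked. By (S4), on any compact subset of $\Omega_k$ we
have $v^\eps\in I_k$ for all small $\eps$. On such a set, the relevant function $z^\eps$ among
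$u^\eps$, $w^\eps$, $w^\eps-\kappa u^\eps$, $u^\eps-\kappa w^\eps$ solves
\[
 \partial_tz^\eps+\partial_x\big[f_c(z^\eps)\big]=\eps\,\partial^2_{xx}z^\eps ,
\]
with the value of $c$ given in the statement. Hence
$\partial_t\eta(z^\eps)+\partial_x\zeta(z^\eps)\le\eps\,\partial^2_{xx}\eta(z^\eps)$ whenever $\eta$
is smooth and convex and $\zeta'=\eta'f_c'$. We conclude by letting $\eps\to0$.
\end{proof}

\subsection{Conclusion of the proof}\label{ss:end}
We construct points $P_j=(t_j,x_j)$, $j\ge1$, with $1<t_1<t_2<\dots<T$ and
$|x_{j+1}-x_j|\le5(t_{j+1}-t_j)$, such that
\begin{itemize}
\item for odd $j$, $P_j$ lies on the curve $a$ and is a shock point of $\varphi$;
\item for even $j$, $P_j$ lies on the curve $b$ and is a shock point of $\psi$.
\end{itemize}

\step{1}{the first shock point}
Let $P_0=(0,0)$ and $m\in[-5,-3]$. By Lemma~\ref{l:two}(1), the ray from $P_0$ with slope $m$ lies
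between $a$ and $b$ at time $1$, and it stays to the left of $b$ afterwards. Since $a(T)=b(T)$, it
crosses $a$ at a time in $]1,T[$. The crossing is transversal, so the crossing point $Q(m)$ is unique
and continuous in $m$. By Lemma~\ref{l:two}(2) and (3), $]P_0,Q(m)]\subset\Omega_1$.

Suppose that $[P_0,Q(m)]$ is a characteristic of $\varphi$. Then so is $[P_0,(1,m)]$. By
\eqref{e:dom} and Lemma~\ref{l:two}(3), the function
\[
 y\mapsto\varphi(0,y)+A_{-4}\big((0,y),(1,m)\big)=\varphi(0,y)+\tfrac12(m-y+4)^2
\]
has a local minimum at $y=0$. Thus $u_0'(0)+1\ge0$, against (B4). Lemma~\ref{l:prop} therefore
provides $P_1$.

\step{2}{the reflections}
Let $P_j$ be given, with $j$ odd. Apply Lemma~\ref{l:refl} at $P_j$, with $c=4$, $\gamma=a$ and
$\theta=\psi-\kappa\varphi$. Its hypotheses hold by Lemmas~\ref{l:two} and~\ref{l:dec}, because for a
small disc we have $D\subset\Omega_1$, $D^-\subset\Omega_\ell$ and $D^+\subset\Omega_3$. So no
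characteristic of $\psi$ starts at $P_j$.

The ray from $P_j$ with slope $m\in[3,5]$ stays to the right of $a$. It therefore crosses $b$
transversally at a time in $]t_j,T[$, and it lies in $\Omega_3$ up to and including the crossing
point. Lemma~\ref{l:prop} shows that one of these crossing points is a shock point of $\psi$. We call
it $P_{j+1}$.

For even $j$, exchange the roles of $\varphi$ and $\psi$, and take $c=-4$, $\gamma=b$,
$\theta=\varphi-\kappa\psi$. Now $D\subset\Omega_3$, $D^-\subset\Omega_r$ and $D^+\subset\Omega_1$.
The rays with slopes in $[-5,-3]$ yield a shock point $P_{j+1}$ of $\varphi$ on $a$.

\step{3}{infinitely many jumps at time $T$}
The times $t_j$ converge, and $|x_{j+1}-x_j|\le5(t_{j+1}-t_j)$. Hence $P_j$ converges to a point that
lies on both curves. This point is $(T,x^*)$, where $x^*:=a(T)$.

Let $j$ be odd and large. The segments that start at $P_j$, have slope in $[-5,-3]$ and end on the
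line $t=T$ stay in $\{|x|<300,\ x<b(t)\}$, and so in $\Omega_1$. None of them is a characteristic of
$\varphi$, by Lemma~\ref{l:char}(2). Lemma~\ref{l:prop} gives a shock point $(T,\xi_j)\in\Omega_1$ of
$\varphi$, with
\[
 x_j-5(T-t_j)\le\xi_j<x_j<x^* .
\]
Thus $\xi_j\to x^*$ and $\xi_j\neq x^*$. Passing to a subsequence, we may assume that the $\xi_j$ are
strictly increasing. At each of them, $u(T,\xi_j^-)>u(T,\xi_j^+)$.

\step{4}{the shocks}
The points $(T,\xi_j)$ lie in the interior of $K$, and we can surround them by pairwise disjoint
discs contained in $K$. Since (S3) holds near every point of $\Omega_1$, each disc contains a
Lipschitz arc $x=\Gamma_j(t)$, $T\le t\le T+\tau_j$ with $\tau_j>0$, along which $u$ jumps. These arcs
are infinitely many pairwise disjoint shocks of $U$ in $K$. Together with Lemma~\ref{l:hyp} and
\S~\ref{ss:data}, this proves Theorem~\ref{T:main}. \qed

\end{document}
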